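\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\sepw}{\operatorname{sep}}
\newcommand{\nsep}{\operatorname{nsep}}
\newcommand{\rev}[1]{#1^{R}}
\newcommand{\code}[1]{\langle #1\rangle}
\newcommand{\yes}{\mathsf{yes}}
\newcommand{\no}{\mathsf{no}}
\newcommand{\fin}{\mathsf{end}}

\title{Sharper Gaps for Separating Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nicol constructed binary words of length $N^{O(N)}$ that no $N$-state DFA separates, although $O(\log N)$ states separate their reversals.
We reduce the reversed size to $(1+o(1))\log_2N$, which is asymptotically optimal, and the length to at most $e^{(1+o(1))N/\ln N}$.
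Up to a factor $2^{O(\sqrt N\log^3N)}$, we show that the least possible length is that of a shortest positive identity of the symmetric group $S_N$.
It follows that deterministic and nondeterministic separation of length-$L$ words can differ by a factor $\Omega(\log L)$.
We also prove that exchanging the accepted and rejected words can change nondeterministic separation exponentially.
\end{abstract}

\section{Introduction}

For distinct words $x$ and $y$, let $\sepw(x,y)$ be the least number of states of a deterministic finite automaton (DFA) that accepts exactly one of them.
Let $S(L)$ be its maximum over binary words of length $L$.

The study of $S(L)$ began with Goral\v{c}\'{i}k and Koubek~\cite{GK}.
After work of Robson~\cite{Robson} and Chase~\cite{Chase}, the best upper bound is Bathie's $O(L^{1/4}\log^8L)$~\cite{Bathie}.
Lower bounds come from identities in transformation semigroups and symmetric groups~\cite{BKSS}.
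Xu and Regan~\cite{XR} recently proved the lower bound $(1-o(1))\ln L\ln\ln L$ for permutation automata, and Howe, Huffman, Kohlmeyer, and Kruer~\cite{HHKK} have announced the same bound for all DFAs.

We follow the first three open problems of Demaine, Eisenstat, Shallit, and Wilson~\cite{DESW}, on which the strongest earlier results are due to Nicol~\cite{Nicol}.

Open Problem~1 concerns reversal.
Ebrahimnejad~\cite{Ebrahimnejad} showed that reversing both words can change $\sepw$ by an unbounded amount.
Nicol found, for every $L\ge N^{c_0N}$, a pair of length $L$ that needs more than $N$ states forward and only $O(\log N)$ states backward.
Our main result, Theorem~\ref{thm:reversal}, improves both parameters.
The backward size becomes $(1+o(1))\log N$, and no pair can do better than $\log N$.
The length threshold becomes $e^{(1+o(1))N/\ln N}$.
In fact, it comes within a factor $2^{O(\sqrt N\log^3N)}$ of the length needed just to defeat all $N$-state permutation automata.

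Open Problem~2 concerns the order of the two words in nondeterministic separation.
Nicol showed that exchanging them can square the number of states, and left open the true growth between quadratic and exponential.
We show that it is exponential.

Open Problem~3 concerns the ratio of deterministic to nondeterministic separation.
We raise Nicol's lower bound from $\Omega(\log L/(\log\log L)^2)$ to $(\ln2-o(1))\ln L$.
Any asymptotic improvement of this bound, even in the constant, would improve the best lower bound on $S(L)$.

Our pairs recover the bound announced in~\cite{HHKK}, but do not improve it.
We know that preprint only from the statement quoted in~\cite{Bathie}, and its proof may overlap with our Proposition~\ref{prop:suffix}.

Section~2 treats the two nondeterministic problems and states the reversal theorem, which Section~3 proves.
DFAs are complete, $\log$ has base $2$, and $\ln$ is the natural logarithm.
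We write $\rev x$ for the reversal of $x$ and $[k]$ for $\{1,\ldots,k\}$.

\section{Nondeterministic separation}

Let $\nsep(x,y)$ be the least number of states of an NFA that accepts $x$ and rejects $y$.
Our NFAs have one initial state and no $\varepsilon$-transitions.

\subsection{The order of the two words}

Following~\cite{Nicol}, let $A(q)$ be the maximum of $\nsep(x,y)$ over distinct equal-length binary words with $\nsep(y,x)\le q$.
The bounds given there are $(q-1)^2+1\le A(q)\le2^q$.

The proof below combines the usual crossing argument for set disjointness with a standard fact about finite semigroups.
If $e$ is an idempotent in the minimal ideal of a finite semigroup $X$, then $eXe$ is a group with identity $e$.

\begin{theorem}
\label{thm:order}
For every $q\ge15$, we have $A(q)\ge2^{q/18-1}$.
Hence $A(q)=2^{\Theta(q)}$.
\end{theorem}

\begin{proof}
Let $2^k>N^6$.
We first work over $\{0,1,\#,@\}$.
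Write $x\equiv y$ if $x$ and $y$ induce the same relation on states in every $N$-state NFA.
This congruence has finite index, so we can fix $\omega\ge1$ with $x^\omega\equiv x^{2\omega}$ for all $x$.

For $B,B'\subseteq[k]$, the \emph{segment} $[B,B']$ consists of the characteristic vector of $B$, that of $B'$, and the symbol $\#$.
It is \emph{live} if $B\cap B'\ne\emptyset$.
By the fact above, some nonempty product $e$ of live segments satisfies $ee\equiv e$ and $(exe)^\omega\equiv e$ for every product $x$ of live segments.

Fix an $N$-state NFA.
Call $B$ \emph{bad} if there are two paths $p_1\to p_1'$ and $p_2\to p_2'$, both labeled $[B,[k]\setminus B]$, such that no single live segment leads both from $p_1$ to $p_1'$ and from $p_2$ to $p_2'$.
For each bad $B$, record the four endpoints and the two states reached after the first $k$ symbols.
Suppose that distinct bad sets $B,B'$ have the same record, with $B\not\subseteq B'$.
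Splicing their paths gives two paths labeled by the live segment $[B,[k]\setminus B']$, a contradiction.
Thus at most $N^6$ sets are bad.
Choose $B$ that is not bad, and put
\[
t=e\,[B,[k]\setminus B]\,e.
\]

We claim that $p\xrightarrow{t^\omega}p'$ implies $p\xrightarrow{e}p'$ in this NFA.
Since $t^\omega\equiv t^{(N+2)\omega}$, repetition of a state gives an $s$ with
\[
p\xrightarrow{t^\omega}s\xrightarrow{t^\omega}s\xrightarrow{t^\omega}p'.
\]
Run the first two of these paths side by side, and replace each occurrence of $[B,[k]\setminus B]$ by a live segment that serves both.
We obtain a product $x$ of live segments such that $exe$ leads from $p$ to $s$ and from $s$ to $s$.
Then $(exe)^\omega\equiv e$ leads from $p$ to $s$.
The last two paths show in the same way that $e$ leads from $s$ to $p'$.
As $ee\equiv e$, the claim follows.

A \emph{dead block} is $@$ followed by a product of segments, at least one of which is not live.
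Choose a nonempty product $f$ of dead blocks with $ff\equiv f$ and $(fxf)^\omega\equiv f$ for every dead block $x$.
Put $f'=(f\,@e\,f)^\omega$.
Neither word depends on the NFA.
For any given NFA, $@t^\omega$ is a dead block, so $f\equiv(f\,@t^\omega f)^\omega$.
By the claim, the relation induced by $f$ is contained in that induced by $f'$.
The words
\[
u=f^{|f'|},\qquad v=(f')^{|f|}
\]
have equal length and satisfy $u\equiv f$ and $v\equiv f'$.
Therefore every $N$-state NFA that accepts $u$ also accepts $v$.

In the other direction, an NFA guesses an occurrence of $@$ and checks that all segments up to the next $@$ are live.
In each segment it guesses two $1$'s at distance $k$.
This takes an initial state, a state before the first guessed $1$, a chain of $k$ states, a state waiting for $\#$, and an accepting sink.
The NFA accepts $v$, which contains $@e@$, and rejects $u$.

Finally, encode each symbol by two bits.
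The small NFA then needs at most $3(k+4)$ states.
The lower bound survives, since a binary NFA induces an NFA of the same size over the four symbols.
Take $k=\lfloor q/3\rfloor-4$ and $N$ maximal with $N^6<2^k$.
Then $A(q)\ge N+1\ge2^{k/6}\ge2^{q/18-1}$.
\end{proof}

\subsection{Deterministic versus nondeterministic separation}

Let $H(L)$ be the maximum of $\sepw(x,y)/\nsep(x,y)$ over distinct binary words of length $L$.
Determinization and the reversal invariance of $\nsep$~\cite{DESW} give
\begin{equation}
\label{eq:basic}
\log\sepw(x,y)\le\nsep(x,y)\le\sepw(\rev x,\rev y).
\end{equation}

A \emph{positive identity} of $S_N$ is a pair of distinct binary words that take the same value whenever the two letters are replaced by elements of $S_N$.
Let $\lambda(N)$ be the least common length of two equal-length words forming such an identity.
The words $0^m$ and $1^m$, with $m=\operatorname{lcm}(1,\ldots,N)$, show that $\lambda(N)\le e^{(1+o(1))N}$.
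Xu and Regan~\cite[Appendix~A]{XR} proved that
\begin{equation}
\label{eq:XR}
\lambda(N)\le e^{(1+o(1))N/\ln N}.
\end{equation}

\begin{theorem}
\label{thm:reversal}
There is a constant $c$ with the following property.
For all sufficiently large $N$ and all integers
\[
L\ge\lambda(N)\,2^{c\sqrt N\log^3N},
\]
some distinct words $x,y\in\{0,1\}^L$ satisfy
\[
\sepw(x,y)>N,
\qquad
\sepw(\rev x,\rev y)\le\log N+\frac{c\log N}{\log\log N}.
\]
\end{theorem}

Both leading terms are necessary.
If $x,y\in\{0,1\}^L$ and $\sepw(x,y)>N$, then $x,y$ form a positive identity of $S_N$, so $L\ge\lambda(N)$.
By~\eqref{eq:basic}, they also satisfy $\sepw(\rev x,\rev y)>\log N$.

\begin{corollary}
\label{cor:ratio}
For every sufficiently large $L$, there are $x,y\in\{0,1\}^L$ with
\[
\sepw(x,y)\ge(1-o(1))\ln L\ln\ln L,
\qquad
\sepw(\rev x,\rev y)\le(1+o(1))\log\log L.
\]
Consequently, $H(L)\ge(\ln2-o(1))\ln L$.
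\end{corollary}

\begin{proof}
Fix $0<\delta<1$ and take $N=\lfloor(1-\delta)\ln L\ln\ln L\rfloor$.
By~\eqref{eq:XR}, the threshold in Theorem~\ref{thm:reversal} is at most $L^{1-\delta+o(1)}$.
Also $\log N=(1+o(1))\log\log L$.
Let $\delta$ tend to zero slowly, and use~\eqref{eq:basic} for the bound on $H(L)$.
\end{proof}

For large $L$, inequality~\eqref{eq:basic} also gives $H(L)\le S(L)/\log S(L)$.
Thus Corollary~\ref{cor:ratio} is asymptotically best possible unless the known lower bound on $S(L)$ can be improved.

We can also fix the smaller size and leave the length free.
Among pairs with $\sepw(\rev x,\rev y)\le q$, Theorem~\ref{thm:reversal} and~\eqref{eq:basic} show that the largest value of $\sepw(x,y)$ lies between
\[
2^{q-O(q/\log q)}\quad\text{and}\quad2^q.
\]
The same holds among pairs with $\nsep(x,y)\le q$.
This identifies the constant in the exponent of Nicol's $2^{\Theta(q)}$ as $1$.

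\section{Reversals}

We now prove Theorem~\ref{thm:reversal}, assuming throughout that $N$ is large.
A \emph{table} is one of the $N^{2N}$ binary transition functions on $Q=[N]$.
For a given table, $px$ denotes the state reached from $p$ by reading $x$, and $Px=\{px:p\in P\}$.
Two words that act identically in every table have separation greater than $N$.

We keep the outline of Nicol's proof, which builds on Ebrahimnejad's.
A special word $z$ is easy to notice when reading backward, but acts like an ordinary word on any two states of a table.
A common suffix $w$ then turns the relevant words into permutations of $Qw$.
Two new arguments give the improvement.
The first fools two states of a table with about $\log N$ bits, where direct counting needs $2\log N$.
The second finds a suffix of length $2^{O(\sqrt N\log^3N)}$ in place of $N^{O(N)}$.

\subsection{The backward automaton}

Put
\[
\kappa=\lfloor\tfrac12\log\log N\rfloor,
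\qquad
k=\lfloor(1+1/\kappa)\log N\rfloor+1,
\]
so that $2^k>N^{1+1/\kappa}$.
Let $Y=[k]\cup\{\yes,\no,\fin_0,\fin_1\}$.
Binary automata with large transition monoids are well studied~\cite{HK}, and we need only the following simple example.

\begin{lemma}[Two letters suffice]
\label{lem:backward}
There is a binary DFA $\mathcal R$ with $k+5$ states, including those of $Y$, in which the letter $0$ acts as a permutation and every map $Y\to Y$ is induced by a word of length $2^{O(k\log k)}$.
\end{lemma}

\begin{proof}
Write $Y=\{r_1,\ldots,r_n\}$ with $n=k+4$, and add a state $r_0$.
The letter $0$ increases the index by one modulo $n+1$.
The letter $1$ sends $r_0$ and $r_1$ to $r_2$, sends $r_2$ to $r_1$, and fixes the other states.
On $Y$, the word $1$ acts as $(r_1\,r_2)$, the word $01$ acts as the cycle $(r_1\cdots r_n)$ followed by $(r_1\,r_2)$, and $001$ acts as a map $Y\to Y$ of rank $n-1$.
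These three maps generate all $n^n$ maps on $Y$, so each map is a product of at most $n^n$ of them.
\end{proof}

For $s:[k]\to\{0,1\}$, $\gamma:[k]\to[k]$, $j\in[k]$, and $b\in\{0,1\}$, choose words $\code s,\code\gamma,\code j,E_b$ of length $2^{O(k\log k)}$ whose \emph{reversals} act in $\mathcal R$ as follows:
\[
\begin{aligned}
\code j&:\ \yes\mapsto j,\\
\code\gamma&:\ i\mapsto\gamma(i)\quad(i\in[k]),\\
\code s&:\ i\mapsto\yes\text{ if }s(i)=1,\quad i\mapsto\no\text{ if }s(i)=0,\\
E_b&:\ \no\mapsto\yes,\quad\yes\mapsto\fin_b.
\end{aligned}
\]
In each case, all other states of $Y$ are fixed.

A \emph{test} is a product $\code s\code\gamma\code j$.
It \emph{passes} if $s(\gamma(j))=1$, and \emph{fails} otherwise.
Read backward from $\yes$, a product of tests leads to $\yes$ if they all pass, and to $\no$ if one fails.

\subsection{Replacement}

We use the Sauer--Shelah lemma~\cite{Sauer,Shelah}: if $K\subseteq\{0,1\}^k$ has more than $\sum_{i<r}\binom ki$ elements, then on some set of $r$ coordinates the elements of $K$ realize all $2^r$ patterns.

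\begin{lemma}[Fooling two states]
\label{lem:fool}
For every table and all $p,q\in Q$, some passing test $x$ and failing test $y$ satisfy $px=py$ and $qx=qy$.
\end{lemma}

\begin{proof}
The state $q\code s$ is constant on some set $K$ of at least $2^k/N>N^{1/\kappa}$ vectors $s$.
Since $2^\kappa\le\sqrt{\log N}$, we have $N^{1/\kappa}>k^{2^\kappa}$.
Hence $K$ realizes all patterns on some $2^\kappa$ coordinates.
Name these coordinates $j_v$, for $v\in\{0,1\}^\kappa$, and choose $s_1,\ldots,s_\kappa\in K$ with $s_i(j_v)=v_i$.

To each tuple $(B_1,\ldots,B_\kappa)$ of vectors in $\{0,1\}^k$, associate the map
\[
\gamma(m)=j_{(B_1(m),\ldots,B_\kappa(m))}\qquad(m\in[k]).
\]
Then $s_i\circ\gamma=B_i$ for every $i$.
Color the tuple by the state $q\code{s_i}\code\gamma$, which does not depend on $i$.
Some color class contains at least $2^{k\kappa}/N$ tuples.
For some $i$, the vector $B_i$ therefore takes at least $2^k/N^{1/\kappa}>N$ values in this class.

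It follows that the class has two tuples, with maps $\gamma$ and $\gamma'$, such that
\[
s_i\circ\gamma\ne s_i\circ\gamma',
\qquad
p\code{s_i}\code\gamma=p\code{s_i}\code{\gamma'}.
\]
The two words also agree on $q$, because the tuples have the same color.
Append $\code j$ to both, where $j$ is a coordinate at which $s_i\circ\gamma$ and $s_i\circ\gamma'$ differ.
\end{proof}

The next lemma is a randomized form of Nicol's replacement construction.

\begin{lemma}[A short replacement word]
\label{lem:replace}
There are a product $z$ of passing tests and a set $\mathcal H$ of products of tests, each containing a failing test, with the following property.
For every table and all $p,q\in Q$, some $h\in\mathcal H$ satisfies $pz=ph$ and $qz=qh$.
The size of $\mathcal H$ and the lengths of all these words are $2^{O(k\log k)}$.
\end{lemma}

\begin{proof}
There are $G=2^{O(k\log k)}$ pairs consisting of a passing test and a failing test.
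Draw $m=N^2G$ such pairs $(x_i,y_i)$ independently and uniformly.
Put $z=x_1\cdots x_m$, and let $\mathcal H$ consist of the $m$ words obtained by changing one factor $x_i$ to $y_i$.

Fix a table and $p,q$.
Given the earlier draws, Lemma~\ref{lem:fool} shows that, with probability at least $1/G$, the words $x_i$ and $y_i$ agree on both $px_1\cdots x_{i-1}$ and $qx_1\cdots x_{i-1}$.
In that event the $i$th word of $\mathcal H$ works.
The probability that no word works is at most $e^{-N^2}$.
There are only $N^{2N+2}$ choices of the table and $p,q$, so some draw works for all of them.
\end{proof}

\subsection{A short common suffix}

\begin{proposition}
\label{prop:suffix}
Let $A_0$ be a set of $d\ge1$ binary words of length at most $\ell$.
There is a word $w\in A_0^*$ with
\[
|w|\le\ell\,(dN)^{O(\sqrt N\log^{3/2}N)}
\]
such that, for every table and every $a\in A_0$, the word $aw$ permutes $Qw$.
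\end{proposition}

We build $w$ in rounds, without trying to minimize $|Qw|$.
This set cannot shrink quickly for many rounds.
Once it shrinks slowly, a few probability distributions describe the effect of a random word on every state.
We then show that these distributions must keep merging or concentrating until the conclusion holds.
Measuring sets of merged states by a probability weight is an idea from Friedman's work on road coloring~\cite{Friedman}.

Put
\[
M=dN^{23},\quad T=2MN^{10},\quad
\eta=N^{-8},\quad\epsilon=N^{-6},\quad\beta=N^{-4}.
\]
Distances between distributions are measured in $\ell^1$.

A \emph{stage} consists of a word $w\in A_0^*$ and a list of $M$ words of $A_0^*$, called \emph{moves}.
Every move has suffix $w$, and the list contains $aw$ for each $a\in A_0$.
In the first stage, $w$ is empty and the list has $N^{23}$ copies of each word of $A_0$.

Given a table, put $P=Qw$.
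Every move maps $P$ into $P$.
The stage is \emph{stable} for the table if every move permutes $P$.
We need a stage that is stable for all tables.

A \emph{random move} is a uniformly chosen entry of the list.
Let $\rho$ be a product of $t$ independent random moves, where $t$ is uniform in $[T]$.

\begin{lemma}[Choosing the next words]
\label{lem:choice}
For every stage, there exist:
\begin{enumerate}
\item[(a)] a product $y$ of $MN^2$ moves such that, for every table, some set $S\subseteq P$ has $|S|\ge|Py|$ and every move is injective on $S$; moreover, $S$ is the image of $P$ under an initial part of the product;
\item[(b)] a list $U$ of $M$ nonempty products of at most $T$ moves, containing every $aw$ with $a\in A_0$, such that for every table and state $p$, the law of $pu$ for uniform $u\in U$ is within $\eta$ of the law of $p\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply random moves to $P$.
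As long as some move is not injective on the current image, the next move shrinks that image with probability at least $1/M$.
The image can shrink fewer than $N$ times.
By Chernoff's bound, the failure probability for one table is at most
\[
\Pr\bigl[\operatorname{Bin}(MN^2,1/M)<N\bigr]\le e^{-N^2/8}<N^{-2N}.
\]

For (b), take the $d$ required words and $M-d$ independent samples of $\rho$.
For a fixed table and states $p,q$, Hoeffding's inequality shows that the sample frequency of $pu=q$ is within $N^{-10}$ of its probability, except with probability at most $2e^{-N^3}$.
Thus some sample works for all tables and all $p,q$.
The total error is at most $N^{-9}+2d/M\le\eta$.
\end{proof}

We pass to a new stage in one of two ways, each time choosing $y$ and $U$ for the current stage.
A \emph{mixing step} replaces $w$ by $wy$ and the list of moves by $(uy)_{u\in U}$.
A \emph{plain step} replaces $w$ by $wy$ and each move $a$ by $ay$.
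A \emph{round} is one mixing step followed by $J=\lceil3\log N\rceil+1$ plain steps.
We perform
\[
R=\lceil C\sqrt{N\log N}\rceil\le N
\]
rounds, where $C$ is a sufficiently large constant.

Each step multiplies the maximum length of a move by at most $T+MN^2$.
There are $R(J+1)$ steps, so the final $w$ satisfies the length bound in Proposition~\ref{prop:suffix}.

For the rest of this subsection, fix a table.
A step replaces $P$ by $Py\subseteq P$, and the new moves are products of the old ones.
Hence a subset of $P$ that is permuted by all moves remains in $P$ and is permuted by all later moves.
In particular, stability persists.

\begin{lemma}[A small target]
\label{lem:target}
At the start of one of the first $\lceil\sqrt{N\log N}\rceil$ rounds, there are sets $F,Z\subseteq P$ such that $|F|\le\sqrt{N/\log N}$, every move permutes $Z$, and, from every state of $P$, random moves reach $F\cup Z$ in expected time at most $MN^2$.
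\end{lemma}

\begin{proof}
In one of these rounds, the mixing step decreases $|P|$ by at most $\sqrt{N/\log N}$.
At the start of that round, take $S$ from Lemma~\ref{lem:choice}(a) and put $F=P\setminus S$.
Then $|F|\le|P|-|Py|\le\sqrt{N/\log N}$.
Let $Z$ be the union of all subsets of $P$ that every move permutes.

Each move $a$ defines a partial injection from $S$ to $S$.
Extend it to a permutation $\tilde a$ of $S$.
Let $p\in S$, and let $O$ be its orbit under these permutations.
If no move takes a state of $O$ into $F$, then $a=\tilde a$ on $O$ for every $a$, and $p\in Z$.

Otherwise, fix $p'\in O$ and a move $a'$ with $p'a'\in F$.
The walk by the moves agrees with the walk by the permutations until it enters $F$.
It has entered $F$ by the time the latter walk applies $\tilde a'$ at $p'$.
That walk is irreducible on $O$ with uniform stationary distribution, so its mean return time to any state is $|O|$.
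By Wald's identity, the expected time to use a specified transition, starting from its source, is at most $M|O|$.
A path of at most $|O|$ transitions leads from $p$ through the desired transition.
Adding these expected times gives at most $M|O|^2\le MN^2$.
\end{proof}

From this round on, identify all states of $Z$, if there are any, with a single state fixed by every move.
We continue to write $P$ for the quotient.
Lemma~\ref{lem:choice} remains true there; for part (a), note that $S$ always contains $Z$.
Stability in the quotient implies stability in the original table, since no state outside $Z$ can then be sent into $Z$.
In the quotient, the target in Lemma~\ref{lem:target} has at most
\[
m_0=\sqrt{N/\log N}+1
\]
states.

A \emph{profile with error $\delta$} is a family $\mu=(\mu_i)$ of at most $N$ distributions on $P$ with the following property.
For each $p\in P$, the law of $pa$ for a random move $a$ is within $\delta$ of a convex combination of the $\mu_i$.

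We carry a profile through a step by pushing its members forward under $y$.
A plain step does not increase the error.
A mixing step increases it by at most $\eta$, because $\rho$ ends with an independent random move.
Every profile below starts with error at most $2\eta$, so its error always stays below $\epsilon$.

\begin{lemma}[Creating a profile]
\label{lem:profile}
Suppose that, at the start of a round, random moves reach a set $I\subseteq P$ from every state in expected time at most $MN^2$.
After the mixing step, the laws of $i\rho y$, for $i\in I$, form a profile with error $2\eta$.
Each of them is within $\epsilon$ of a convex combination of the members of any earlier profile, carried forward to this stage.
\end{lemma}

\begin{proof}
Start the walk at $p$, and let $\sigma$ be the time at which it first reaches $I$.
Its empirical distributions over the times $1,\ldots,T$ and $\sigma+1,\ldots,\sigma+T$ differ by at most $2\sigma/T$.
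The first has expectation equal to the law of $p\rho$.
By the strong Markov property, the expectation of the second is a convex combination of the laws of $i\rho$.
The expectations differ by at most $2MN^2/T=\eta$.
Lemma~\ref{lem:choice}(b) contributes another $\eta$.
The last assertion holds because $\rho$ ends with an independent random move.
\end{proof}

A profile \emph{overlaps} if two of its members give mass at least $\beta$ to the same state.
Overlap persists when the profile is carried forward.
Write $\theta(\mu_i)\ge1/N$ for the largest mass that $\mu_i$ gives to a state, and define
\[
\Phi(\mu)=\sum_i\log\frac{8N}{\theta(\mu_i)}.
\]
Each term lies between $\log(8N)$ and $\log(8N^2)$.
Carrying a profile forward cannot increase any term.

\begin{lemma}[Progress in one round]
\label{lem:progress}
Suppose that $\mu$ is carried through a round and does not overlap at its end.
Then either the resulting stage is stable, or $\Phi(\mu)$ decreases by at least $\log(4/3)$.
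\end{lemma}

\begin{proof}
Let $\theta_i$ be the value of $\theta(\mu_i)$ just after the mixing step.
We may assume that $\theta(\mu_i)<\frac43\theta_i$ throughout the round, for every $i$.
During the plain steps, call $q\in P$ \emph{heavy} if $\mu_i(q)\ge\frac23\theta_i$ for some $i$, and \emph{light} otherwise.

The word $y$ of a plain step sends heavy states to heavy states.
It cannot merge two of them.
If both were heavy for the same $i$, their image would have mass at least $\frac43\theta_i$.
If they were heavy for different indices, the profile would overlap.
Thus the number of heavy states does not decrease.

Take the set $S$ for this step from Lemma~\ref{lem:choice}(a), and put
\[
f(q)=\sum_{p\in S}\Pr[pa=q]\qquad(q\in P),
\]
where $a$ is a random move.
Then $\sum_qf(q)=|S|$, and $f(q)\le1$ because every move is injective on $S$.
By the definition of a profile, there are $s_i\ge0$ with $\sum_is_i=|S|\le N$ and
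\[
\Bigl|f(q)-\sum_is_i\mu_i(q)\Bigr|\le N\epsilon
\qquad(q\in P).
\]
Evaluating at a most likely state of $\mu_i$ gives $s_i\theta_i\le1+N\epsilon$.
At any state, at most one member of the profile has mass at least $\beta$.
Hence every light state $q$ satisfies
\[
f(q)\le\tfrac23(1+N\epsilon)+N\beta+N\epsilon\le\tfrac34.
\]

If there are $r$ light states, it follows that $|Py|\le|S|\le|P|-r/4$.
So at most $3r/4$ light states remain after the step.
Since $(3/4)^{J-1}N<1$, none remains before the last plain step.
In that step $y$ is injective on $P$.
Then $|S|\ge|Py|=|P|$, so $S=P$ and the stage is stable.
\end{proof}

\begin{lemma}[Comparing profiles]
\label{lem:compare}
Let $\mu$ and $\nu$ be profiles at the same stage.
Suppose that $\mu$ has fewer members than $\nu$ and does not overlap, and that each $\mu_i$ is within $\epsilon$ of a convex combination $\sum_j\alpha_{ij}\nu_j$.
Then $\Phi(\mu)\le\Phi(\nu)$.
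\end{lemma}

\begin{proof}
Put $G_i=\{j:\alpha_{ij}\ge2N^{-3}\}$.
Each $G_i$ is nonempty, since $\nu$ has at most $N$ members.
If $j\in G_i$, then $\mu_i$ gives mass at least $2N^{-4}-\epsilon\ge\beta$ to each most likely state of $\nu_j$.
As $\mu$ does not overlap, the sets $G_i$ are disjoint.

If $G_i=\{j\}$, then $\alpha_{ij}\ge1-2N^{-2}$, and so
\[
\theta(\mu_i)\ge(1-3N^{-2})\,\theta(\nu_j).
\]
The term of $\mu_i$ in $\Phi$ therefore exceeds that of $\nu_j$ by at most $1/N$.
These excesses total at most $1$.
If $|G_i|\ge2$, the term of $\mu_i$ is at most $\log(8N^2)=2\log(8N)-3$, which is at least $3$ less than the sum of the terms indexed by $G_i$.
An index $j$ that lies in no $G_i$ also contributes at least $3$ to $\Phi(\nu)$.
Because $\mu$ has fewer members, at least one of these last two cases occurs.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:suffix}]
Lemmas~\ref{lem:target} and~\ref{lem:profile} give a profile with at most $m_0$ members within the first $\lceil\sqrt{N\log N}\rceil$ rounds.
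In each later round, we keep the current profile unless it overlaps at the start of the round.

Suppose that it overlaps and has $m$ members.
Let $I$ consist of a state to which two members give mass at least $\beta$, together with a most likely state of each other member.
Then $|I|\le m-1$, and every member gives $I$ mass at least $\beta$.
From any state, a random move enters $I$ with probability at least $\beta-\epsilon\ge\beta/2$.
The expected time to reach $I$ is at most $2N^4\le MN^2$.
We replace the profile by the smaller one supplied by Lemma~\ref{lem:profile}.

There are at most $m_0$ replacements.
Thus, apart from at most $2m_0+1$ rounds, the profile overlaps neither at the start nor at the end of a round.

Now consider the round boundaries at which the current profile does not overlap.
Along these boundaries, $\Phi$ never increases.
This is clear between two boundaries with no replacement.
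If replacements occur, carry the earlier profile forward as well.
By Lemma~\ref{lem:profile}, it and the current profile satisfy the hypotheses of Lemma~\ref{lem:compare}.

Each nonexceptional round that ends in an unstable stage lowers $\Phi$ by at least $\log(4/3)$, by Lemma~\ref{lem:progress}.
Since $0<\Phi\le m_0\log(8N^2)$, there are only $O(m_0\log N)=O(\sqrt{N\log N})$ such rounds.
For a sufficiently large absolute constant $C$, the final stage is therefore stable.
The table was arbitrary, and the final moves include every $aw$ with $a\in A_0$.
\end{proof}

\subsection{Completing the construction}

\begin{proof}[Proof of Theorem~\ref{thm:reversal}]
Take $z$ and $\mathcal H$ from Lemma~\ref{lem:replace}, and apply Proposition~\ref{prop:suffix} to
\[
A_0=\{E_bh:b\in\{0,1\},\ h\in\mathcal H\}.
\]
Both $d$ and $\ell$ are $2^{O(\log N\log\log N)}$, so the resulting word $w$ has length $2^{O(\sqrt N\log^3N)}$.
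Put
\[
g_0=E_0zw,\qquad g_1=E_1zw.
\]

Fix a table and let $P=Qw$.
Each $g_b$ maps $P$ into $P$.
For distinct $p,q\in P$, Lemma~\ref{lem:replace} gives $h\in\mathcal H$ that agrees with $z$ on $pE_b$ and $qE_b$.
Since $E_bhw$ permutes $P$,
\[
pg_b=pE_bhw\ne qE_bhw=qg_b.
\]
Hence $g_0$ and $g_1$ both permute $P$.

Choose a positive identity $u,v$ of $S_N$ with $|u|=|v|=\lambda(N)$.
A common last letter could be canceled, so we may assume that $u$ ends in $0$ and $v$ ends in $1$.
The words $vu$ and $uv$ also form an identity, and they contain each letter equally often.
Let $\varphi$ be the morphism $b\mapsto g_b$, and define
\[
x=0^jw\,\varphi(vu),\qquad y=0^jw\,\varphi(uv).
\]
These words have equal length.
For a suitable constant $c$, we can choose $j\ge0$ to make this length any given $L\ge\lambda(N)2^{c\sqrt N\log^3N}$.

In any table and from any initial state, the prefix $0^jw$ leads into $P$.
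On $P$, the words $\varphi(vu)$ and $\varphi(uv)$ induce the same permutation, because $|P|\le N$.
Thus $x$ and $y$ act identically in every table.

Finally, start $\mathcal R$ at $\yes$ and read the words backward.
For $h\in\mathcal H$, the reversal of $E_bh$ takes $\yes$ to $\no$ and back to $\yes$.
Since $w\in A_0^*$, the word $\rev w$ fixes $\yes$.
So does $\rev z$, and therefore $\rev{g_b}$ takes $\yes$ to $\fin_b$.
Now $x$ ends in $g_0$ and $y$ ends in $g_1$.
The reversals of all tests and of $E_0,E_1$ fix $\fin_0$ and $\fin_1$, so the two runs reach the padding in these two states.
The letter $0$ acts as a permutation, so the runs end in different states.
Hence $x\ne y$, $\sepw(x,y)>N$, and
\[
\sepw(\rev x,\rev y)\le k+5
=\log N+O\!\left(\frac{\log N}{\log\log N}\right).
\qedhere
\]
\end{proof}

\section{Conclusion}

Reversal and determinization can each raise the number of states needed for separation from $q$ to $2^{q-o(q)}$.
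This gap already occurs, asymptotically in $\log L$, at the shortest lengths $L$ known to force large separating DFAs.
Exchanging the two words has an exponential effect on nondeterministic separation.

We have not found the exact length threshold.
Theorem~\ref{thm:reversal} reduces that question to the growth of $\lambda(N)$, up to a factor $2^{O(\sqrt N\log^3N)}$.
For example, a bound $\lambda(N)\le2^{O(N^\alpha)}$ with $1/2<\alpha<1$ would give $H(L)=\Omega((\log L)^{1/\alpha}/\log\log L)$.
We also leave open whether the backward size can be $\log N+O(1)$, and whether $A(q)=2^{q-o(q)}$.

\end{document}
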